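\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\ula}{{\underline\lambda}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}
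\DeclareMathOperator{\im}{Im}

\begin{document}

\title[]{Convergence and analytic continuation of the Birkhoff decomposition of Rayleigh-Schr\"odinger series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Novelli, Paul, Sauzin and Thibon obtained a formal normal form of $H_0+\mu V$, for finite-band $V$, from a Birkhoff decomposition. We prove that this normal form and its conjugating operator converge in norm for every bounded self-adjoint $V$ when $|\mu|\,\norm V$ is less than half the minimal spectral gap of $H_0$, whatever the multiplicities. This radius is optimal. The proof applies to an isolated eigenvalue under any form-bounded perturbation, and gives closed formulae for the coefficients. For bounded self-adjoint $V$, we then continue the decomposition analytically along the real $\mu$-axis as long as the perturbed level stays isolated. An example shows that this fails in complex directions.
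\end{abstract}

\maketitle

\section{Introduction}

The Rayleigh-Schr\"odinger series of a degenerate level is a series of operators, called an effective Hamiltonian. It is defined only up to conjugation, and its convergence depends on the choice one makes. This article studies the choice made by minimal subtraction of poles. We first recall how it is defined.

Let $H_0$ and $V$ be self-adjoint operators on a separable Hilbert space $\cH$, and let $H=H(\mu)=H_0+\mu V$. One looks for series $N=\sum_{k\ge1}\mu^kN_k$ and $C=1+\sum_{k\ge1}\mu^kC_k$, with $C$ unitary, such that
\begin{equation}\label{conj}
C\,(H_0+\mu V)\,C^{-1}=H_0+N,\qquad [H_0,N]=0.
\end{equation}
Take $\hbar=1$ and suppose for the moment that $V$ is a finite sum of operators $V_\lam$, $\lam\in i\R$, with $[H_0,V_\lam]=i\lam V_\lam$. A mould is a function of the words $\ula=\lam_1\cdots\lam_k$. Moulds are multiplied by the rule $(A\times B)^{\ula}=\sum_{\underline a\,\underline b=\ula}A^{\underline a}B^{\underline b}$. The mould
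\[
T^{\ula}(\eps)=\frac1{(\lam_1+\eps)(\lam_1+\lam_2+2\eps)\cdots(\lam_1+\dots+\lam_k+k\eps)}
\]
has a unique Birkhoff decomposition $U_-\times T=U_+$. Here $U_\pm$ take the value $1$ on the empty word, while $U_-^{\ula}\in\eps^{-1}\C[\eps^{-1}]$ and $U_+^{\ula}\in\C[[\eps]]$ on the other words. Put $N^{\ula}=-\Res U_-^{\ula}$ and $S^{\ula}=U_+^{\ula}(0)$. Novelli, Paul, Sauzin and Thibon \cite[Theorems 1 and 4]{NPST} proved that \eqref{conj} is solved by
\begin{equation}\label{npst}
\begin{aligned}
N_k&=i^{1-k}\sum N^{\lam_1\cdots\lam_k}\,[V_{\lam_1},[V_{\lam_2},\dots[V_{\lam_{k-1}},V_{\lam_k}]\dots]],\\
C_k&=i^{-k}\sum S^{\lam_1\cdots\lam_k}\,V_{\lam_1}\cdots V_{\lam_k}.
\end{aligned}
\end{equation}
Their result is an identity of formal series, for finite-band $V$, with coefficients defined by a recursion.

We shall see in Section~\ref{formal} that the restrictions of these series $N$ and $C^{-1}$ to an eigenspace of $H_0$ can be defined without decomposing $V$. With this definition, our first result is the following.

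\begin{theorem}\label{main}
Suppose that distinct points of the spectrum of $H_0$ are at distance at least $\delta>0$. Their multiplicities are arbitrary, finite or infinite. For every bounded self-adjoint $V$, the operators $N_k$ and $C_k$ are bounded, and
\[
\norm{N_k}\le c\,\delta\,k^3\Big(\frac{2\norm V}\delta\Big)^k,\qquad
\norm{C_k}\le c\,k^6\Big(\frac{2\norm V}\delta\Big)^k\qquad(k\ge1)
\]
with an absolute constant $c$. In the disc
\[
|\mu|\,\norm V<\delta/2,
\]
the series $N$, $C$ and $C^{-1}$ converge in norm and satisfy \eqref{conj}, and $C$ is unitary for real $\mu$. The constant $1/2$ cannot be increased.
\end{theorem}

We prove three further results. Theorem~\ref{conv} gives convergence for one isolated eigenvalue of an arbitrary self-adjoint operator, under any form-bounded perturbation. Theorem~\ref{closed} replaces the recursion for $N^{\ula}$ and $S^{\ula}$ by explicit integrals. Theorem~\ref{real} removes the smallness condition for real $\mu$: the decomposition continues analytically until a spectral gap closes, and the counterterm $U_-$ removes the whole divergence of the adiabatic wave operator on that range.

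\medskip

Section~\ref{sect2} contains the formal construction, the basic estimate, and Theorems~\ref{conv} and~\ref{closed}. Theorems~\ref{main} and~\ref{real} are proved in Section~\ref{sect3}. Section~\ref{sect4} shows by examples which extensions are impossible. An adiabatic lemma is proved in the appendix.

\medskip

For a simple eigenvalue, $N$ is the eigenvalue shift, and its convergence for $|\mu|\,\norm V<\delta/2$ is classical \cite{Kato}. For a degenerate level, the same is known for the total projector and for Kato's parallel transport. This does not cover \eqref{npst}: we shall see that $N$ can have poles at points where these objects are holomorphic. For the Schrieffer-Wolff series, which is yet another choice, convergence is proved in \cite{BDL} for one level when $|\mu|\,\norm V<\delta/16$. In \cite{Guo} it is proved for several blocks when the Hilbert-Schmidt norm of $\mu V$ is less than $(e^{-1/2}-\frac12)\delta$. Mould expansions of normal forms are constructed in \cite{PS1}, and their truncations are estimated in \cite{PS2}.

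The use of the Connes-Kreimer decomposition \cite{CK} for normal forms is due to Menous \cite{Men}. In quantum cohomology, Iritani \cite{Iri} proved by majorants the local convergence of a connection obtained by Birkhoff factorization from a divergent one. Moulds are represented by polyhedral cones in \cite{MNT}. Effective Hamiltonians have long been derived formally by adiabatic switching, see \cite{MS}. The adiabatic limit was established in \cite{NR} for simple eigenvalues, and in \cite{BPS} for suitable initial states of a degenerate level. The proof of Theorem~\ref{real} borrows superadiabatic reduction and dissipative complex directions from adiabatic theory \cite{JP,Nen}. It also uses reflection symmetry to solve a Riemann-Hilbert problem, an idea familiar from \cite{Zhou}. We have not found Lemma~\ref{key} or the four theorems in earlier work, apart from the classical cases just mentioned.

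\section{Birkhoff decomposition at an isolated eigenvalue}\label{sect2}

Let $H_0$ be any self-adjoint operator with an isolated eigenvalue, which we translate to $0$. Let $\cK$ be the eigenspace and $P$ the orthogonal projector onto it. Let $\cQ=\Dom|H_0|^{1/2}$, so that $\cQ\subset\cH\subset\cQ^*$. In this section $V$ is any bounded operator $\cQ\to\cQ^*$, not necessarily symmetric. We write
\[
D=\mu\,\partial_\mu,\qquad \eta=i\eps,\qquad f^\#(\mu,\eta)=f(\bar\mu,-\bar\eta)^*.
\]

\subsection{The formal decomposition}\label{formal}

Let $\Omega_0\colon\cK\to\cQ$ be the inclusion, and put
\begin{equation}\label{Omega}
\Omega_k=-(H_0+k\eta)^{-1}V\Omega_{k-1},\qquad \Omega=\sum_{k\ge0}\mu^k\Omega_k.
\end{equation}
Then $(\eta D+H)\Omega=0$. Each $\Omega_k$ is holomorphic for $\eta\notin\R$, and has a pole of order at most $k$ at $\eta=0$. We call a series in $\mu$ \emph{regular} if its coefficients have no pole at $\eta=0$.

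\begin{proposition}\label{decomp}
There is a unique series $Y=1+\sum_{k\ge1}\mu^kY_k$ of bounded operators on $\cK$, with each $Y_k$ a polynomial in $\eta^{-1}$ without constant term, such that $P\Omega Y$ is regular. The degree of $Y_k$ is at most $k$, and $F=\Omega Y$ is regular. Moreover
\begin{equation}\label{YN}
\eta DY=YN,\qquad \eta DF+HF=FN
\end{equation}
for a series $N$ independent of $\eta$. If $V$ is symmetric, then $F^\#F=1$.
\end{proposition}

\begin{proof}
The condition says that $-Y_k$ is the polar part of $\sum_{j=1}^kP\Omega_jY_{k-j}$. This determines $Y_k$ and bounds its degree. Define $N=\eta Y^{-1}DY$. Its coefficients are polynomials in $\eta^{-1}$, and \eqref{YN} holds. At order $k$ this gives
\begin{equation}\label{rec}
(H_0+k\eta)F_k+VF_{k-1}=N_k+\sum_{0<j<k}F_jN_{k-j}.
\end{equation}
Suppose that the terms of lower order are regular. Applying $P$ shows that $N_k$ is regular, hence constant. Applying $1-P$ shows that $(1-P)F_k$ is regular.

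If $V$ is symmetric, then $D(\Omega^\#\Omega)=0$, so $F^\#F=Y^\#Y$. The left side is regular, and the right side is $1$ plus polar parts. Both are therefore equal to $1$.
\end{proof}

Note that $N_k=k\Res_{\eta=0}Y_k$. We put $G=F|_{\eta=0}$, so that $HG=GN$.

Let us compare this with \eqref{npst}. In the situation of the introduction, the map $A\mapsto\mathbf A=\sum(\mu/i)^kA^{\lam_1\cdots\lam_k}V_{\lam_1}\cdots V_{\lam_k}$ is an algebra morphism. The definition of $T$ gives $\eta D\mathbf T=\mathbf TH-H_0\mathbf T$, hence $\mathbf T^{-1}|_\cK=\Omega$. The mould $U_-$ vanishes on words with nonzero sum \cite[proof of Theorem 2]{NPST}, so $\mathbf U_-$ commutes with $H_0$. Since $\mathbf T^{-1}\mathbf U_-^{-1}=\mathbf U_+^{-1}$ is regular, uniqueness gives
\begin{equation}\label{dict}
Y=\mathbf U_-^{-1}|_\cK,\qquad F=\mathbf U_+^{-1}|_\cK,\qquad G=C^{-1}|_\cK .
\end{equation}
By $HG=GN$, our $N$ is the restriction to $\cK$ of the series in \eqref{npst}.

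\subsection{Convergence}

Choose $x_-<0<x_+$ with $\spec H_0\cap[x_-,x_+]=\{0\}$, and choose $0<\gamma\le\dist(\{x_-,x_+\},\spec H_0)$. Put
\[
\beta=\max_{x,x'\in\{x_-,x_+\}}\big\lVert\,|H_0-x|^{-1/2}\,V\,|H_0-x'|^{-1/2}\big\rVert .
\]

\begin{theorem}\label{conv}
Let $R>0$. There is a constant $c$, depending only on $x_\pm$, $\gamma$ and $R$, such that for all $n\ge1$
\[
\norm{N_n}\le c\,n^3\beta^n,\qquad \sup_{\eta\in i[-R,R]}\norm{F_n(\eta)}_{\cK\to\cH}\le c\,n^2\beta^n .
\]
In particular $N$ and $G$ converge in norm for $|\mu|\beta<1$.
\end{theorem}

\begin{remark}\label{kato}
If $V$ is bounded and the rest of the spectrum is at distance at least $\delta$ from $0$, the choice $x_\pm=\pm\delta/2$ gives $\beta\le2\norm V/\delta$. If $V$ is symmetric and $H_0$-bounded, interpolation gives $\beta\le\max_\pm\norm{V(H_0-x_\pm)^{-1}}$. Any contour separating $0$ from the rest of the spectrum passes through two admissible points $x_\pm$. So the theorem reaches the radius $\min_\zeta\norm{V(H_0-\zeta)^{-1}}^{-1}$ that the contour gives for the total projector \cite[Chapter VII, \S2]{Kato}.
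\end{remark}

The proof studies $\Omega(\mu e^{\eta s},\eta)Y(\mu,\eta)$ as a function of $s\in\R$ and of the variable $\xi$ dual to $\eta\in i\R$. In these variables the subtraction of poles becomes a choice of boundary condition at $s=\pm\infty$, and the recursion becomes linear. We need two lemmas.

\begin{lemma}\label{ode}
\begin{enumerate}[(i)]
\item Let $x\in\{x_-,x_+\}$, $|\theta|\le\gamma/2$ and $w(s)=e^{(x-\theta)s}$. If $wf\in L^2(\R;\cQ^*)$, the equation $(\partial_s+H_0)u=f$ has a unique solution with $wu\in L^2(\R;\cQ)$. Both $\norm{w|H_0-x|^{1/2}u}_{L^2}$ and $\norm{u(0)}$ are at most
\[
(1-|\theta|/\gamma)^{-1}\,\norm{w|H_0-x|^{-1/2}f}_{L^2}.
\]
If $f$ satisfies the hypothesis for two values of $\theta$, the solutions coincide.
\item If $(\partial_s+H_0)u=0$ and $\min(e^{x_-s},e^{x_+s})u\in L^2(\R;\cQ)$, then $u$ is a constant element of $\cK$.
\end{enumerate}
\end{lemma}

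\begin{proof}
Put $A=H_0-x$. The Fourier transform of $wu$ is obtained from that of $wf$ by applying $(i\omega+A+\theta)^{-1}$. For $|a|\ge\gamma$ we have $|i\omega+a+\theta|\ge(1-|\theta|/\gamma)|i\omega+a|$. The first bound follows from Plancherel's theorem. The second follows from Fourier inversion, the Cauchy-Schwarz inequality and $\int|a|(\omega^2+a^2)^{-1}d\omega=\pi$.

Suppose that $(\partial_s+H_0)u=0$ and $\min(e^{as},e^{bs})u\in L^2$, with $a\le b$. The spectral component of $u$ on a compact subset of $(b,\infty)$ is either zero or grows faster than $e^{-bs}$ as $s\to-\infty$. So it is zero, and the same holds for $(-\infty,a)$. Thus $u$ has spectral support in $[a,b]$. This proves the remaining assertions.
\end{proof}

Fix $n\ge1$ and a unit vector $v\in\cK$. Let $\phi\in L^2(\R)$ be supported in $[-1,1]$, with
\begin{equation}\label{moments}
\int\phi(\xi)p(\xi)\,d\xi=p(0)\quad\text{for every polynomial $p$ of degree at most $n$}.
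\end{equation}
We write $\hat f(\eta)=\int e^{\eta\xi}f(\xi)\,d\xi$ for $\eta\in i\R$. Thus $\hat\phi=1+O(\eta^{n+1})$. Define
\[
x(\xi)=x_+\ \text{ for }\xi<0,\qquad x(\xi)=x_-\ \text{ for }\xi\ge0 .
\]
This function is nonincreasing, so
\begin{equation}\label{mono}
x(\xi+s)\,s\le x(\xi)\,s\qquad\text{for all }s,\xi\in\R .
\end{equation}
Let $u_0(s,\xi)=\phi(\xi)v$. For $1\le k\le n$, let $u_k(\cdot,\xi)$ be the solution of
\begin{equation}\label{uk}
(\partial_s+H_0)u_k(s,\xi)=-Vu_{k-1}(s,\xi-s)
\end{equation}
given by Lemma~\ref{ode}(i) with $x=x(\xi)$.

\begin{lemma}\label{key}
The functions $u_k$ are well defined for almost every $\xi$, and the following holds for $1\le k\le n$.
\begin{enumerate}[(i)]
\item For $|\kappa|\le\gamma/(2n^2)$ and $w_k(s,\xi)=e^{x(\xi)s+\kappa(\xi-ks)}$,
\[
\norm{w_k|H_0-x(\xi)|^{1/2}u_k}_{L^2(\R^2)}+\norm{e^{\kappa\xi}u_k(0,\xi)}_{L^2(\R)}\le c\,\norm\phi_{L^2}\,\beta^k,
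\]
where $c$ depends only on $x_\pm$ and $\gamma$.
\item The Fourier transform of $u_k$ with respect to $\xi$ is
\[
\hat u_k(s,\eta)=\sum_{j=0}^{k-1}e^{j\eta s}\,\Omega_jY_{k-j}v+e^{k\eta s}\,\hat\phi\,\Omega_kv .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $a_k$ be the first norm in the statement. Let $b_k$ be the $L^2$ norm of $w_k|H_0-x(\xi)|^{-1/2}Vu_{k-1}(s,\xi-s)$. Translating $\xi$ by $s$, we get
\[
b_k\le\beta\,\norm{w_k(s,\xi+s)\,|H_0-x(\xi)|^{1/2}u_{k-1}(s,\xi)}_{L^2}.
\]
If $|\xi|\le1<|s|$, then $x(\xi+s)s\le-\gamma|s|$. Hence $b_1\le c\beta\norm\phi_{L^2}$. By \eqref{mono} we have $w_k(s,\xi+s)\le w_{k-1}(s,\xi)$, so $b_k\le\beta a_{k-1}$ for $k\ge2$.

Apply Lemma~\ref{ode}(i) for each $\xi$, with $\theta=k\kappa$. It shows inductively that $u_k$ exists and does not depend on $\kappa$, and that both norms in the statement are at most $(1-\frac1{2n})^{-1}b_k$. Since $(1-\frac1{2n})^{-n}\le2$, (i) follows.

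\smallskip
(ii) We argue by induction on $k$. Put $y_0=\hat\phi v$, and $y_j=Y_jv$ for $0<j<k$. For almost every $\eta$ we have $(\partial_s+H_0)\hat u_k=-e^{\eta s}V\hat u_{k-1}$. Also $\min(e^{x_-s},e^{x_+s})\hat u_k\in L^2(ds)$, by (i) with $\kappa=0$. By \eqref{Omega} and the induction hypothesis, $\sum_{j=1}^ke^{j\eta s}\Omega_jy_{k-j}$ is a bounded solution of the same equation. Lemma~\ref{ode}(ii) gives
\begin{equation}\label{yk}
\hat u_k(s,\eta)=y_k(\eta)+\sum_{j=1}^ke^{j\eta s}\,\Omega_j(\eta)y_{k-j}(\eta),\qquad y_k(\eta)\in\cK .
\end{equation}
The functions $\eta^k\Omega_jy_{k-j}$, $j\ge1$, are locally bounded and of polynomial growth. Taking $s=0$, we see that $y_k$ is square integrable at infinity and that $\eta^ky_k$ is locally square integrable.

Let $\chi\in C_c^\infty(-\infty,0)$. Multiply \eqref{yk} by $\eta^k\hat\chi(-\eta)$ and integrate over $i\R$. The left side becomes a constant multiple of $\int\chi^{(k)}(\xi)u_k(s,\xi)\,d\xi$. Its product with $e^{x_+s}$ is in $L^2(ds)$, so it tends to $0$ along a sequence $s\to+\infty$. The terms with $j\ge1$ tend to $0$ by the Riemann-Lebesgue lemma. Hence
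\[
\int_{i\R}\hat\chi(-\eta)\,\eta^ky_k(\eta)\,d\eta=0 .
\]
The same holds for $\chi\in C_c^\infty(0,\infty)$, by letting $s\to-\infty$. Thus $\eta^ky_k$ is the Fourier transform of a distribution supported at the origin, so it is a polynomial. Since $y_k$ is square integrable at infinity, $y_k$ is a polynomial in $\eta^{-1}$ without constant term.

Finally, \eqref{yk} at $s=0$ reads
\[
\hat u_k(0,\eta)=F_kv+(\hat\phi-1)\Omega_kv+(y_k-Y_kv).
\]
The left side is in $L^2$, and the first two terms on the right are regular at $0$. So the polar part $y_k-Y_kv$ is square integrable near $0$, and it vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{conv}]
On $[-1,1]$, take $\phi=\sum_{j\le n}(j+\frac12)L_j(0)L_j$, where the $L_j$ are the Legendre polynomials. Then \eqref{moments} holds and $\norm\phi_{L^2}\le n+1$.

By Lemma~\ref{key}(ii), $Y_n(\eta)v$ is the mean of $\hat u_n(\cdot,\eta)$ over its period $2\pi/|\eta|$. If $|\eta|\ge1$, a whole number of periods fills at least half of $[0,2\pi]$. Hence
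\[
\int_{|\eta|\ge1}\norm{Y_nv}^2|d\eta|\le\frac1\pi\int_0^{2\pi}\!\!\int_{i\R}\norm{\hat u_n}^2|d\eta|\,ds\le c\,n^2\beta^{2n}.
\]
With $\eta=i/t$, the function $p(t)=\eta Y_n(\eta)v$ is a polynomial of degree less than $n$. The left side above is $\int_{-1}^1\norm{p(t)}^2dt$, and $p(0)=N_nv/n$. Now \eqref{moments} gives $\norm{N_nv}\le cn^3\beta^n$.

For the second bound, we use
\begin{equation}\label{Fn}
F_n(\eta)v=\hat u_n(0,\eta)-(\hat\phi(\eta)-1)\,\Omega_n(\eta)v .
\end{equation}
Lemma~\ref{key}(i) with $\kappa=\pm\gamma/(2n^2)$ and the Cauchy-Schwarz inequality give $\norm{u_n(0,\cdot)}_{L^1}\le cn^2\beta^n$. This bounds the first term. By \eqref{moments} and \eqref{Omega},
\[
|\hat\phi(\eta)-1|\le\norm\phi_{L^1}\frac{|\eta|^{n+1}}{(n+1)!},\qquad
\norm{\Omega_n(\eta)}\le c\,\beta^n\Big(1+\frac{x_+}{|\eta|}\Big)^n .
\]
So the second term is at most $cn\beta^n$ for $|\eta|\le R$.
\end{proof}

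\subsection{Closed formulae}

For real $s,\xi,E$, put
\[
g(s,\xi;E)=\begin{cases}\frac12(\sgn s+\sgn E)\,e^{-sE}&\text{if }E\ne0,\\[.5ex]
\frac12(\sgn s+\sgn\xi)&\text{if }E=0.\end{cases}
\]
Given $(s_1,\dots,s_k)\in\R^k$, we write
\[
s_{k+1}=0,\qquad \xi_j=s_1+\dots+s_j,\qquad g_j(E)=g(s_{j+1}-s_j,\xi_j;E).
\]
A hyperplane on which $\xi_k$ is constant carries the measure $ds_1\cdots ds_{k-1}$.

\begin{theorem}\label{closed}
Let $V$ be bounded. On $\cK$ we have, with absolutely convergent integrals,
\begin{align}
F_k(\eta)&=(-1)^k\int_{\R^k}e^{\eta\xi_k}\,g_k(H_0)V\cdots g_1(H_0)V&&(k\ge1,\ \eta\in i\R),\label{cF}\\
N_k&=(-1)^{k-1}k\int_{\xi_k=0}PV\,g_{k-1}(H_0)V\cdots g_1(H_0)V&&(k\ge2).\label{cN}
\end{align}
For $\lam_1,\dots,\lam_k\in i\R$, put $E_j=i(\lam_1+\dots+\lam_j)$. Then the coefficients of \eqref{npst} are
\[
S^{\ula}=i^k\int_{\R^k}\prod_{j=1}^kg_j(E_j),\qquad
N^{\ula}=i^{k-1}\int_{\xi_k=0}\ \prod_{j=1}^{k-1}g_j(E_j).
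\]
The last formula is for $k\ge2$ and $E_k=0$. One has $N^{\ula}=0$ if $E_k\ne0$, and $N^0=1$.
\end{theorem}

\begin{proof}
Take $x_\pm=\pm\gamma$ with $\gamma$ small. The solution in Lemma~\ref{ode}(i), for $x=x(\xi)$, is the convolution of $f$ with $g(\cdot,\xi;H_0)$, and
\[
\norm{g(s,\xi;H_0)}\le e^{-x(\xi)s-\gamma|s|}.
\]
Iterating \eqref{uk} gives $\hat u_k(0,\eta)=\int\phi(\xi_0)J(\xi_0)v\,d\xi_0$. Here $J(\xi_0)$ is the right side of \eqref{cF}, computed with $\xi_j=\xi_0+s_1+\dots+s_j$. By \eqref{mono},
\begin{align*}
-\sum_{j=1}^kx(\xi_j)(s_{j+1}-s_j)&=x(\xi_1)s_1+\sum_{j=2}^k\big(x(\xi_j)-x(\xi_{j-1})\big)s_j\\
&\le x(\xi_1)s_1\le\gamma(2|\xi_0|-|s_1|).
\end{align*}
So for $|\xi_0|\le1$ the integrand is dominated by
\begin{equation}\label{dom}
e^{2\gamma}\norm V^k\exp\Big(-\gamma|s_1|-\gamma\sum_{j=1}^k|s_{j+1}-s_j|\Big).
\end{equation}
In particular $J$ is continuous at $0$. Take $n=k$ in \eqref{Fn} and replace $\phi$ by $t^{-1}\phi(\cdot/t)$, which still satisfies \eqref{moments}. Letting $t\to0$ proves \eqref{cF} for $\eta\ne0$, and the case $\eta=0$ follows by continuity.

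Let $k\ge2$. By \eqref{cF}, $PF_k=\hat a$, where
\[
a(\xi)=(-1)^k\int_{\xi_k=\xi}\tfrac12(\sgn\xi-\sgn s_k)\,PVg_{k-1}(H_0)V\cdots g_1(H_0)V .
\]
By \eqref{dom} and dominated convergence, $a$ has one-sided limits at $0$, and $k\,(a(0^-)-a(0^+))$ is the right side of \eqref{cN}. On the other hand, $\Omega_j=O(|\eta|^{-j})$ at infinity on $i\R$, so $PF_k=N_k/(k\eta)+O(|\eta|^{-2})$. The function $a(\xi)+k^{-1}N_k\,e^{-\xi}\,1_{\xi>0}$ therefore has an integrable Fourier transform, and so has no jump. This proves \eqref{cN}.

For the moulds, take $\cH=\C^{k+1}$ with basis $f_0,\dots,f_k$. Put $E_0=0$, $H_0f_j=E_jf_j$, $Vf_{j-1}=f_j$ and $Vf_k=0$. The moulds $U_\pm$ are symmetral, and hence satisfy $(U_\pm^{-1})^{\lam_k\cdots\lam_1}=(-1)^kU_\pm^{\lam_1\cdots\lam_k}$ \cite[Section 2]{NPST}. By \eqref{dict}, the components of $F_kf_0$ and $Y_kf_0$ along $f_k$ are $i^kU_+^{\ula}$ and $i^kU_-^{\ula}$. It remains to use \eqref{cF}, \eqref{cN} and $\Res_\eta=i\Res_\eps$. The value $N^0=1$ comes from $U_-^0=-1/\eps$.
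\end{proof}

\section{Proof of Theorem~\ref{main} and analytic continuation}\label{sect3}

In this section $V$ is bounded and self-adjoint. By Theorem~\ref{conv} and \eqref{rec} at $\eta=0$, the series $H_0G$ also converges for $|\mu|\beta<1$, and $HG=GN$ there. For small real $\mu$, let $P(\mu)$ be the spectral projector of $H(\mu)$ for the spectrum near $0$. Then $G$ is an isometry, and $N=G^*HG$ is small and self-adjoint, so $GG^*\le P(\mu)$. Both projectors are close to $P$, hence they are equal. Thus, near $\mu=0$,
\begin{equation}\label{iso}
G^\#G=1,\qquad GG^\#=P(\mu),\qquad N=G^\#\,H(\mu)P(\mu)\,G .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
By scaling, assume $\delta=1$, and put $b=2\norm V$. For each eigenvalue $E$, apply Theorem~\ref{conv} to $H_0-E$ with $x_\pm=\pm\frac12$ and $\gamma=\frac12$. We obtain series $N^E$ and $G^E$ with $\norm{N_k^E}\le ck^3b^k$ and $\norm{G_k^E}\le ck^2b^k$, where $c$ is absolute. This bounds $N_k=\bigoplus_EN_k^E$. By \eqref{rec},
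\[
\norm{(1+|H_0-E|)G_k^E}\le ck^6b^k .
\]
Let $v=\sum v_E$ be a finite sum of eigenvectors and let $f\in\cH$. Since $\sum_E(1+|H_0-E|)^{-2}\le3$,
\[
\Big|\Big\langle f,\sum_EG_k^Ev_E\Big\rangle\Big|
\le ck^6b^k\sum_E\norm{(1+|H_0-E|)^{-1}f}\,\norm{v_E}
\le\sqrt3\,ck^6b^k\norm f\norm v .
\]
So the $G^E$ are the restrictions of one series $\mathbf G$ of bounded operators on $\cH$, convergent for $|\mu|b<1$.

For small real $\mu$, the $G^E$ are isometries into mutually orthogonal spectral subspaces of $H(\mu)$. So $\mathbf G$ is an isometry close to $1$, hence unitary. The identities $\mathbf G^\#\mathbf G=\mathbf G\mathbf G^\#=1$ extend to the whole disc. Thus $C=\mathbf G^{-1}=\mathbf G^\#$ has the stated bounds.

The relation $H\mathbf G=\mathbf G(H_0+N)$ holds on finite sums of eigenvectors, hence on $\Dom H_0$. The operators $\mathbf G(H_0+N)\mathbf G^{-1}\subset H$ have a common resolvent point, so they are equal. This is \eqref{conj}.

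Finally, take $H_0=\operatorname{diag}(0,\delta)$ and $V=\big(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\big)$. The first entry of $N$ is $\delta/2-\sqrt{\delta^2/4+\mu^2}$, whose radius of convergence is $\delta/2$.
\end{proof}

We return to a single isolated eigenvalue $0$ of an arbitrary $H_0$. For real $\eps\ne0$, the series $\Omega(\mu,i\eps)$ is entire in $\mu$. It is the adiabatic wave operator: $t\mapsto\Omega(\mu e^{-\eps t},i\eps)v$ solves the Schr\"odinger equation with Hamiltonian $H(\mu e^{-\eps t})$, and tends to $v$ as the coupling tends to $0$. In general it has no limit as $\eps\to0$. Let us expand the formal series $F$ as $\sum_{j\ge0}\eta^jF^{(j)}(\mu)$, so that $F^{(0)}=G$.

\begin{theorem}\label{real}
Let $V$ be bounded and self-adjoint, and let $I\subset\R$ be a compact interval containing $0$. Suppose that there are continuous real functions $x_-<x_+$ on $I$ with
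\[
x_\pm(\mu)\notin\spec H(\mu),\qquad \spec H_0\cap[x_-(0),x_+(0)]=\{0\}.
\]
Let $P(\mu)$ be the spectral projector of $H(\mu)$ on $[x_-(\mu),x_+(\mu)]$.
\begin{enumerate}[(i)]
\item The series $N$ and $F^{(j)}$, $j\ge0$, converge near $0$ and extend holomorphically to a neighbourhood of $I$. For $\mu\in I$, $G(\mu)$ is unitary from $\cK$ onto the range of $P(\mu)$, and $HG=GN$.
\item Continue $Y$ along $I$ by the equation $\eta DY=YN$. For every $\mu\in I$ and every $n$, as $\eta\to0$ in $i\R$,
\[
\Big\lVert\,\Omega(\mu,\eta)Y(\mu,\eta)-\sum_{j<n}\eta^jF^{(j)}(\mu)\Big\rVert=O(|\eta|^n).
\]
\end{enumerate}
\end{theorem}

Nothing is assumed about the spectrum between $x_-(\mu)$ and $x_+(\mu)$ for $\mu\ne0$. It may contain crossing eigenvalues or continuous spectrum.

For $\eta_0>0$, let $\Delta_\pm=\{|\eta|<\eta_0,\ \pm\re\eta>0\}$, let $\Delta_\infty=\{|\eta|>\eta_0\}\cup\{\infty\}$, and let $\Sigma=i[-\eta_0,\eta_0]$. The proof rests on the following lemma, proved in the appendix.

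\begin{lemma}\label{adiab}
There are $\eta_0>0$, a complex neighbourhood $\cD$ of $I$, and invertible operators $M_\pm(\mu,\eta)$ on $\cK$ with the following properties.
\begin{enumerate}[(a)]
\item $M_\pm$ is holomorphic on $\cD\times\Delta_\pm$ and continuous on $\cD\times(\overline{\Delta_\pm}\setminus\{0\})$. Moreover $M_\pm(0,\eta)=1$ and $M_-=(M_+^\#)^{-1}$. The Taylor coefficients of $M_\pm$ at $\mu=0$ extend meromorphically to a neighbourhood of $\eta=0$.
\item For $\eta\in\Sigma\setminus\{0\}$ we have $\Omega=\Phi M_+$ and $M_-=\tau M_+$. The functions $\Phi$ and $\tau$ are bounded, and holomorphic in $\mu$. They have asymptotic expansions in powers of $\eta$ to all orders, locally uniformly in $\mu$. Moreover $\tau=1+O(\eta)$ and $\norm{\tau-1}\le\frac12$.
\end{enumerate}
\end{lemma}

For each of the three domains $\Delta$, let $E^2(\Delta)$ be the Hardy-Smirnov space of $\cK$-valued functions, with the $L^2$ norm of the boundary values. We use the following classical facts \cite{Dur,BK}. Cauchy's formula holds in $E^2$. An element of $E^2$ with bounded boundary values obeys the maximum principle. On the contour $\Gamma=\Sigma\cup\{|\eta|=\eta_0\}$, the Cauchy integral maps $L^2(\Gamma)$ boundedly into each of the three spaces, and its jump across $\Gamma$ is the density.

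\begin{proof}[Proof of Theorem~\ref{real}]
$\bullet$ \emph{A linear problem.} For $\mu\in\cD$, define
\[
\cR(\mu)\colon E^2(\Delta_+)\oplus E^2(\Delta_-)\oplus E^2(\Delta_\infty)\to L^2(\Gamma;\cK)\oplus\cK
\]
by $(f_+,f_-,y)\mapsto(j,y(\infty))$, where
\[
j=f_\pm-M_\pm y\ \text{ on the arc of }\partial\Delta_\pm,\qquad j=f_--\tau f_+\ \text{ on }\Sigma .
\]
This operator is bounded and holomorphic in $\mu$. At $\mu=0$ it records the additive jumps and the value at infinity, so $\cR(0)$ is invertible. Let $J$ be the connected component of $0$ in the set of $\mu\in I$ where $\cR(\mu)$ is invertible. It is open in $I$. For $v\in\cK$, the triple
\[
(f_+,f_-,y)=\cR(\mu)^{-1}(0,v)
\]
is holomorphic in a simply connected neighbourhood of $J$.

On $\Sigma$ we have the identities of formal series $M_+Y=(P\Phi)^{-1}PF$ and $M_-Y=\tau M_+Y$. So the coefficients of $M_\pm Y$ are bounded on $\Sigma$, and by (a) they have no pole at $0$. Hence $(M_+Yv,M_-Yv,Yv)$ is a formal solution of the same equation, and is therefore the Taylor series of $(f_+,f_-,y)$.

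It follows that $D$, applied to the coefficient of $\eta^{-1}$ in $y$, continues $Nv$ to the neighbourhood of $J$. Continue $Y$ by $\eta DY=YN$. By the identity theorem,
\begin{equation}\label{sol}
(f_+,f_-,y)=(M_+Yv,M_-Yv,Yv)\qquad\text{for $\mu$ near $J$}.
\end{equation}

\smallskip
$\bullet$ \emph{Expansion at $\eta=0$.} Let $\cE_n$ be the Hilbert space of functions $p+\eta^nf$ on $\Sigma$, with $p$ a vector-valued polynomial of degree less than $n$ and $f\in L^2(\Sigma)$. The pair $(p,f)$ is unique and defines the norm. Adding Cauchy's formulae for $\Delta_+$ and $\Delta_-$ gives, on $\Sigma$,
\begin{equation}\label{cauchy}
f_+=h+\mathcal C\big((\tau-1)f_+\big).
\end{equation}
Here $h$ is the Cauchy integral of $f_\pm$ over the circle, and $\mathcal C$ is the boundary value from $\Delta_+$ of the Cauchy integral over $\Sigma$, oriented upwards.

The function $h$ lies in the Hardy space of the disc, which restricts boundedly into every $\cE_n$. By (b), multiplication by $\tau-1$ maps $\cE_n$ boundedly into $\cE_{n+1}$. The operator $\mathcal C$ is bounded on $\cE_n$. Indeed, $\mathcal C(\eta^mf)-\eta^m\mathcal Cf$ is a polynomial of degree less than $m$, and $\mathcal C1$ is a logarithm which is analytic near $0$.

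By induction in \eqref{cauchy}, $f_+$ is a holomorphic function of $\mu$ near $J$ with values in each $\cE_n$, and depends boundedly on $v$. The same is then true of $\Omega Yv=\Phi f_+$. The coefficient of $\eta^j$ in its polynomial part has Taylor series $F^{(j)}v$ at $\mu=0$. Hence every $F^{(j)}$ continues to a neighbourhood of $J$. The operators $P(\mu)$ and $H(\mu)P(\mu)$ are holomorphic near $I$, so \eqref{iso} holds on $J$.

\smallskip
$\bullet$ \emph{The equality $J=I$.} By \eqref{iso}, $N(\mu)$ is self-adjoint and uniformly bounded for $\mu\in J$. Since $N(0)=0$, the equation $\eta DY=YN$ gives
\[
Y^\#=Y^{-1},\qquad \norm{Y^{\pm1}}\le e^{c/|\eta|},
\]
uniformly on $J$. In particular $Y$ is unitary on $\Sigma\setminus\{0\}$. There we also have $M_+M_+^*=\tau^{-1}$, by (a) and (b). Thus $m_\pm=M_\pm Y$ is bounded on $\partial\Delta_\pm$, uniformly on $J$. By \eqref{sol} and the maximum principle in $E^2$, it obeys the same bound in $\Delta_\pm$. Since $m_\pm^{-1}=m_\mp^\#$, the inverses are uniformly bounded too.

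Now substitute $(m_+f'_+,m_-f'_-,Yy')$ in $\cR(\mu)$. The function $j$ becomes $m_\pm(f'_\pm-y')$ on the arcs and $m_-(f'_--f'_+)$ on $\Sigma$. The value at infinity becomes $y'(\infty)$. So $\cR(\mu)$ is obtained from $\cR(0)$ by composing on both sides with operators that are uniformly bounded together with their inverses. Hence $\norm{\cR(\mu)^{-1}}$ is bounded on $J$. It follows that $J$ is closed, so $J=I$. This proves (i).

\smallskip
$\bullet$ \emph{The norm estimate.} Fix $\mu\in I$ and put $\eta=i/t$, so that $D\Omega=itH\Omega$ and $DY=-itYN$. Then
\[
(D-itH)(H\Omega)=\mu V\Omega,\qquad (D-itH)\,\partial_t\Omega=iH\Omega .
\]
Both $H\Omega$ and $\partial_t\Omega$ vanish at $\mu=0$, and $\Omega$ is an isometry. As $H$ is self-adjoint, integration along $[0,\mu]$ gives $\norm{H\Omega}\le|\mu|\norm V$, and then $\norm{\partial_t\Omega}\le|\mu|\norm V$. In the same way $\partial_tY$ is bounded in $t$.

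For a unit vector $v$, the function $\rho(t)=\norm{(\Omega Y-\sum_{j<m}\eta^jF^{(j)})v}$ is therefore Lipschitz on $|t|\ge1/\eta_0$. The bound in $\cE_m$ says that $\int_{|t|\ge1/\eta_0}\rho(t)^2|t|^{2m-2}dt\le c$. Both estimates are uniform in $v$, and together they give $\rho(t)^3\le c|t|^{2-2m}$. Since $m$ is arbitrary, (ii) follows.
\end{proof}

\section{Extensions and obstructions}\label{sect4}

The gap hypothesis in Theorem~\ref{real} cannot be dropped, even at an endpoint of $I$. Let $J_0$ be the free Jacobi matrix on $\ell^2(\mathbb N)$, with spectrum $[-2,2]$, and let $\Pi$ be the projector onto the first basis vector. The operator $J_0+t\Pi$ has the isolated eigenvalue $t+1/t$ for $t>1$, and has no eigenvalue for $t=1$. Take $H_0=J_0+2\Pi-\frac52$ and $V=-\Pi$. The theorem applies on $[0,\mu]$ for every $\mu\in(0,1)$, and its conclusion is false at $\mu=1$.

One might hope that $N$ continues along every complex path on which the level stays isolated, as Kato's parallel transport does. In the generality of Theorem~\ref{conv} this is false.

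\begin{proposition}
Let
\[
H_0=\begin{pmatrix}0&0&0\\0&1&0\\0&0&0\end{pmatrix},\qquad
V=\begin{pmatrix}2&1&0\\0&1&1\\0&0&0\end{pmatrix}.
\]
Then $Ne_3=-\mu\tanh(\mu)\,e_1$. Thus $N$ has a pole at $\mu=i\pi/2$, although for all $\mu\in i\R$ the line $\re\zeta=\frac12$ separates the eigenvalues $0$ and $2\mu$ from the eigenvalue $1+\mu$.
\end{proposition}

\begin{proof}
In the basis $(e_1,e_3)$, the matrix $P\Omega$ is upper triangular with diagonal $(e^{-2\mu/\eta},1)$. So $Y$ is upper triangular with diagonal $(e^{2\mu/\eta},1)$. Hence $Fe_1=e_1$, $Fe_3=fe_1+he_2+e_3$ and $Ne_3=\nu(\mu)e_1$, with $f,h\in\mu\C[[\mu,\eta]]$. Equation \eqref{YN} becomes
\[
(\eta D+2\mu)f+\mu h=\nu,\qquad (\eta D+1+\mu)h=-\mu .
\]
The second equation gives $h=\sum_{m\ge1}(-\mu)^m\prod_{j=1}^m(1+j\eta)^{-1}$. Consider the formally continuous linear map
\[
\Theta\colon\ \mu^m\eta^l\mapsto(-2)^l\frac{(m-1)!}{(m+l-1)!}\,\mu^{m+l}\qquad(m\ge1,\ l\ge0).
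\]
It fixes $\nu$ and annihilates $(\eta D+2\mu)f$, so $\nu=\Theta(\mu h)$. The Stirling numbers of the second kind satisfy
\[
\prod_{j=1}^m\frac1{1+j\eta}=\sum_lS(m+l,m)(-\eta)^l,\qquad (e^z-1)^m=m!\sum_nS(n,m)\frac{z^n}{n!}.
\]
Therefore $\nu=\mu\sum_{m\ge1}\big(\frac{1-e^{2\mu}}2\big)^m=-\mu\tanh\mu$.
\end{proof}

Replacing $V$ by $iV$, we see that self-adjointness is needed in Theorem~\ref{real}. The example also shows that $N$ differs from the normal form given by parallel transport. The coefficients of both are polynomial in $V$, so they differ for some self-adjoint $V$ as well.

We have proved Theorem~\ref{real} for bounded perturbations only. Its extension to the symmetric form-bounded perturbations allowed in Theorem~\ref{conv} is not treated here.

\appendix
\section{}

We work under the hypotheses of Theorem~\ref{real}.

\subsection{A linear estimate}

For $\mu\in I$, let $P_1(\mu)$, $P_2(\mu)=P(\mu)$ and $P_3(\mu)$ be the spectral projectors of $H(\mu)$ below, between and above the points $x_\pm(\mu)$. Near $\nu\in I$, each difference $P_j(\mu)-P_j(\nu)$ is given by norm convergent integrals of the difference of the resolvents, along the lines $\re\zeta=x_\pm(\nu)$. So the $P_j$ extend holomorphically to a convex neighbourhood of $I$, and commute with $H(\mu)$ there.

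Let $\cB$ be the Banach $*$-algebra of bounded operators that preserve $\Dom H_0$ and have a bounded commutator with $H_0$. Since $[H_0,P_j]=-\mu[V,P_j]$, the $P_j$ are holomorphic with values in $\cB$. Kato's equation $Z'=(\sum_jP_j'P_j)Z$, $Z(0)=1$, has an invertible solution in $\cB$. It is unitary for real $\mu$, and $P_j(\mu)Z=ZP_j(0)$ \cite[Chapter II, \S4 and \S6]{Kato}. Put
\[
A=Z^{-1}HZ,\qquad B=Z^{-1}DZ .
\]
Then $A-H_0$ and $B$ are bounded, holomorphic, and vanish at $\mu=0$. Also $A^\#=A$ and $B^\#=-B$.

We write operators as $3\times3$ block matrices with respect to the projectors $\Pi_j=P_j(0)$. Then $A=\operatorname{diag}(A_1,A_2,A_3)$. Let $\ell$ be a Lipschitz constant for $A-H_0$ near $I$. By compactness there is $\alpha>0$ such that $\inf\spec A_i(\nu)\ge\sup\spec A_j(\nu)+\alpha$ for $\nu\in I$ and $i>j$. For a block $X$ in position $(i,j)$ with $i>j$, it follows that
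\begin{equation}\label{semi}
\norm{e^{-zA_i(\nu)}Xe^{zA_j(\nu)}}\le e^{-\alpha\re z}\norm X\qquad(\re z\ge0).
\end{equation}
Hence, on such blocks, $\zeta+\ad_{A(\nu)}$ has a bounded inverse for $\re\zeta>-\alpha$.

Put $d(\mu)=\dist(\mu,I)$ and $K=(4\ell+2)/\alpha$. For a small $r\le1/K$, let
\[
\cD=\{\mu\in\C:\ d(\mu)\,e^{K|\mu|}<r\}.
\]
This set is star-shaped about $0$, because $d(t\mu)\le t\,d(\mu)$ for $0\le t\le1$. Let $\mathcal X$ be the space of bounded holomorphic operator-valued functions on $\cD$ that vanish at $0$, with the supremum norm.

\begin{lemma}\label{lin}
Let $\re\eta\ge0$, $\eta\ne0$, and let $f\in\mathcal X$ be strictly lower triangular. The equation $\eta DX+[A,X]=f$ has a unique strictly lower triangular solution $X=\mathcal S_\eta f\in\mathcal X$ with values in $\cB$. The norm of $\mathcal S_\eta$ is bounded independently of $\eta$.
\end{lemma}

\begin{proof}
It suffices to treat one block. By \eqref{semi} at $\nu=0$, we may define
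\[
\mathcal Jf(\mu)=\eta^{-1}\int_0^\infty e^{-\sigma H_0/\eta}f(e^{-\sigma}\mu)\,e^{\sigma H_0/\eta}\,d\sigma .
\]
Differentiating the integrand in $\sigma$ gives $\eta D\mathcal Jf+[H_0,\mathcal Jf]=f$ as forms on $\Dom H_0$. In particular $\mathcal Jf$ has values in $\cB$. If $\norm{f(\mu)}\le|\mu|^m$, then $\norm{\mathcal Jf(\mu)}\le|\mu|^m/(m|\eta|)$. So iteration solves $X=\mathcal J(f-[A-H_0,X])$ in $\mathcal X$. The solution is unique, because $k\eta+\ad_{H_0}$ is invertible on the block for each $k$.

It remains to prove the uniform bound. Let $r/2\le r'<r$. On the compact set $\{de^{K|\mu|}\le r'\}$, the norm of $X$ attains its maximum at a point $\mu$ with $de^{K|\mu|}=r'$, where $d=d(\mu)$. Let $\nu\in I$ be nearest to $\mu$. Take $b=\pm Kd$ with $b\im\eta\ge0$, and put $z=(1+ib)/\eta$. Since $|b|\le1$,
\[
\re z\ge Kd/|\eta|,\qquad |z|\le2/|\eta| .
\]
For small $h>0$, the point $\mu_h=\mu-h(1+ib)\mu$ stays in the compact set. Indeed,
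\[
d(\mu_h)\le(1-h+hK|\mu|)\,d,\qquad e^{K|\mu_h|}=e^{K|\mu|}\big(1-hK|\mu|+O(h^2)\big).
\]
Write $X=X(\mu)$. Then $\norm{X(\mu_h)}\le\norm X$, while the equation gives
\[
X(\mu_h)=X+hz\big([A(\mu),X]-f(\mu)\big)+o(h).
\]
The resolvent bound for the semigroup \eqref{semi} reads
\[
\norm{X+hz[A(\nu),X]}\ge(1+h\alpha\re z)\norm X .
\]
Letting $h\to0$, we get $\alpha\re z\,\norm X\le|z|(2\ell d\norm X+\norm f)$. By the choice of $K$, this implies $d\norm X\le\norm f$. Finally $d\ge\frac r2e^{-K|\mu|}$ is bounded below, and we let $r'\to r$.
\end{proof}

\subsection{Proof of Lemma~\ref{adiab}}

Write $W_{\rm low}$ for the strictly lower triangular part of $W$, and $W_{\rm up}=W-W_{\rm low}$. Let $\eta_0$ be small and $\eta\in\overline{\Delta_+}\setminus\{0\}$. By Lemma~\ref{lin}, the system
\begin{equation}\label{ric}
W=B+BX-XW_{\rm up},\qquad X=-\eta\,\mathcal S_\eta W_{\rm low}
\end{equation}
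defines a contraction in $W$ on the ball of radius $\norm B+1$ of $\mathcal X$. Its solution satisfies $X=O(\eta)$. With $L=1+X$ and the upper triangular operator $\Lambda=A+\eta W_{\rm up}$, we obtain
\begin{equation}\label{tri}
\eta DL+(A+\eta B)L=L\Lambda .
\end{equation}

The Taylor coefficients of $X$ and $W$ at $\mu=0$ are computed recursively by inverting $k\eta+\ad_{H_0}$. Each is therefore holomorphic in a neighbourhood of $\overline{\Delta_+}$. Since $X$ and $W$ are uniformly bounded, the theorems of Vitali and Morera show that they are continuous on $\cD\times\overline{\Delta_+}$ and holomorphic inside.

They also have asymptotic expansions in $\eta$ to all orders, locally uniformly in $\mu$. Indeed, $2\ell r<\alpha/2$, so $\ad_{A(\mu)}$ has a bounded holomorphic inverse on the lower blocks for $\mu\in\cD$, and
\[
X=-\eta\,\ad_A^{-1}(DX+W_{\rm low}).
\]
An expansion of $X$ up to $O(\eta^n)$ gives one of $W$ by \eqref{ric}, and one of $DX$ by Cauchy's estimates. It thus gives an expansion of $X$ up to $O(\eta^{n+1})$.

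The block $\Lambda_{22}$ is bounded and vanishes at $\mu=0$. Define $M_+$ by
\[
\eta DM_++\Lambda_{22}M_+=0,\qquad M_+(0,\eta)=1,
\]
and put $M_-=(M_+^\#)^{-1}$. Then $\eta DM_-+\Lambda_{22}^\#M_-=0$, and (a) holds.

Let now $\eta\in\Sigma\setminus\{0\}$ and $\omega=Z^{-1}\Omega$, so that $(\eta D+A+\eta B)\omega=0$. By \eqref{tri} and its adjoint,
\[
(\eta D+\Lambda)(L^{-1}\omega)=0,\qquad(\eta D+\Lambda^\#)(L^\#\omega)=0 .
\]
Since $k\eta+H_0$ is invertible for $k\ge1$, holomorphic solutions of these equations, or of their diagonal blocks, are determined by their values at $\mu=0$. As $\Lambda$ is upper triangular and $\Lambda^\#$ is lower triangular, we find successively
\[
\Pi_3L^{-1}\omega=0,\quad \Pi_2L^{-1}\omega=M_+,\qquad \Pi_1L^\#\omega=0,\quad \Pi_2L^\#\omega=M_- .
\]
The operator $Q=\Pi_1L^\#+(\Pi_2+\Pi_3)L^{-1}$ is $1+O(\eta)$, and $Q\omega=M_+$. After decreasing $\eta_0$, (b) holds with $\Phi=ZQ^{-1}|_\cK$ and $\tau=\Pi_2L^\#Q^{-1}|_\cK$. \qed

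\end{document}
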